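\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\bl}{^{\bullet}}
\newcommand{\wh}{^{\circ}}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\bc}{\mathbf c}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bC}{\mathbf C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\dghp}{d_{\mathrm{GHP}}}
\newcommand{\dgr}{d_{\mathrm{gr}}}
\newcommand{\head}[1]{\smallskip\noindent{\bf #1}}

\title{\textsc{Critical random bipartite graphs with arbitrary weights:\\ necessary and sufficient conditions for a scaling limit}}
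\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the random bipartite graph in which vertices of weights $x_i$ and $y_j$ are joined with probability $1-\exp(-x_iy_j/z)$. For arbitrary weights and arbitrary sizes of the two sides, we give necessary and sufficient conditions for the rescaled connected components to converge in the Gromov--Hausdorff--Prokhorov topology. The convergence is then uniform over all components, and it also holds for the counting measures. For i.i.d.\ weights, this settles the light and heavy clustering regimes left open by Haig and Wang. In those regimes the heavier tail need not determine the limit, and two different tail exponents can both appear in it.
\end{abstract}

\tableofcontents

\section{Introduction}

The large components of a critical random graph often have a scaling limit as metric spaces, and the same limits recur in many models. Two groups of results form the background to this paper.
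\begin{itemize}
\item {\bf Rank-1 graphs.} Aldous~\cite{Al97} found the limit of the component sizes of the critical Erd\H{o}s--R\'enyi graph, and Addario-Berry, Broutin and Goldschmidt~\cite{ABG12} found the limit of their metric structure. For weighted vertices, Aldous and Limic~\cite{AL98} described the limits of the masses. After work on particular classes of weights~\cite{BSW17,BHS18}, Broutin, Duquesne and Wang~\cite{BDW21,BDW22} constructed the corresponding compact spaces, the continuum multiplicative graphs, and gave sufficient conditions for convergence to them.
\item {\bf Bipartite graphs.} For constant weights, Federico~\cite{Fe19} obtained the component sizes when the two sides are unbalanced, and Wang~\cite{W25} obtained the metric limit in all clustering regimes. Clancy~\cite{Cl24} obtained the limit of the component masses for general deterministic weights. Haig and Wang~\cite{HW25} proved metric convergence for i.i.d.\ weights with a finite third moment or a pure power tail, at exact criticality, and for sides of proportional sizes. They left open the case in which the ratio of the sizes tends to $0$ or $\infty$.
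\end{itemize}
We determine exactly when the bipartite graph has a metric scaling limit on the critical scale. The weights are arbitrary, the sizes of the two sides are unrelated, and the whole critical window is covered. The limit depends on the two weight sequences only through their union. Whether the convergence takes place also depends on how the weights are divided between the sides.

\subsection{A model of random bipartite graphs with weights}

Let $V\bl$ be a set of $n$ black vertices with positive weights $\bx=(x_i)$, and $V\wh$ a set of $m$ white vertices with positive weights $\by=(y_j)$. Let $z>0$. In the graph $B$ on $V=V\bl\cup V\wh$, the $i$-th black and $j$-th white vertices are adjacent with probability $1-\exp(-x_iy_j/z)$, independently over pairs. The \emph{intersection graph} $G$ has vertex set $V\bl$ and joins two vertices when they have a common neighbour in $B$.

We consider an arbitrary sequence of such graphs and omit its index. Unless stated otherwise, limits are taken along this sequence.

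\head{Normalisation.} Put $\lambda=\|\bx\|_2\|\by\|_2/z$. Given a scale $\eps>0$, assign to the vertices the new weights
\[
w_v=\sqrt{\frac\lambda\eps}\,\frac{x_i}{\|\bx\|_2}\quad (v\text{ black}),\qquad
w_v=\sqrt{\frac\lambda\eps}\,\frac{y_j}{\|\by\|_2}\quad (v\text{ white}).
\]
Then $u\in V\bl$ and $v\in V\wh$ are adjacent with probability $1-e^{-\eps w_uw_v}$, and
\[
\eps\sum_{v\in V\bl}w_v^2=\eps\sum_{v\in V\wh}w_v^2=\lambda .
\]
Write $w(S)=\sum_{v\in S}w_v$, $S\bl=S\cap V\bl$ and $\sigma_k=\sum_{v\in V}w_v^k$, and let $S\wh$ be the set of white vertices of $S$. Let $w_{(1)}\ge w_{(2)}\ge\cdots$ list the weights of both colours together, followed by zeros. Our only standing assumption is
\begin{equation}\label{H-scale}\tag{H-scale}
\eps\to0,\qquad \sigma_3\ \text{converges to a limit in }(0,\infty).
\end{equation}
This merely fixes the scale. If $\lambda$ is bounded and both $\max_ix_i/\|\bx\|_2$ and $\max_jy_j/\|\by\|_2$ tend to $0$, it holds with
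$\eps=\lambda\big(\|\bx\|_3^3/\|\bx\|_2^3+\|\by\|_3^3/\|\by\|_2^3\big)^{2/3}$.

\head{Two conditions.} The first is of Aldous--Limic type:
\begin{equation}\label{H-param}\tag{H-param}
\hat\gamma:=2(\lambda-1)/\eps\to\gamma\in\R,\qquad w_{(j)}\to c_j\quad\text{for each }j\ge1 .
\end{equation}
Under this condition we set $\bc=(c_j)$, $\beta=\lim\sigma_3-\sum_jc_j^3\ge0$ and
\[
\psi(q)=-\gamma q+\tfrac12\beta q^2+\sum_jc_j(e^{-c_jq}-1+c_jq).
\]
\emph{Grey's condition} says that $\psi$ is eventually positive and $\int^\infty dq/\psi(q)<\infty$.

For the second condition, let $\phi\bl(q)=\eps\sum_{v\in V\bl}w_v(1-e^{-w_vq})$ and define $\phi\wh$ likewise. Set
\[
q_0\bl=q_0\wh=\infty,\qquad q_{k+1}\bl=\phi\wh(q_k\wh),\qquad q_{k+1}\wh=\phi\bl(q_k\bl),\qquad Q(k)=\max(q_k\bl,q_k\wh).
\]
Both sequences are non-increasing. In the branching process that approximates $B$, a black vertex $v$ has descendants in generation $k$ with probability $1-e^{-w_vq_k\bl}$. The condition is a two-type form of the extinction condition in~\cite{DLG02,BDW21}:
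\begin{equation}\label{H-ext}\tag{H-ext}
\limsup Q(\lfloor\delta/\eps\rfloor)<\infty\qquad\text{for every }\delta>0 .
\end{equation}

\subsection{Main results}

Equip each component of $B$ with the distance $\frac\eps2\dgr$, where $\dgr$ is the graph distance. There are four natural measures:
\[
\mu\bl=\eps\sum_{v\in V\bl}w_v\delta_v,\qquad \nu\bl=\frac1{w(V\bl)}\sum_{v\in V\bl}\delta_v,
\]
and their white counterparts $\mu\wh,\nu\wh$. We write $\mu=\mu\bl$. Let $\bC_1,\bC_2,\dots$ be the components with the measure $\mu$, in decreasing order of mass. Complete the list with copies of $\mathbf 0$, the one-point space of mass zero.

Let $\dghp$ be the Gromov--Hausdorff--Prokhorov distance and $|X|$ the mass of a space $X$. Besides the product topology, we use the distance
\[
\mathrm D\big((X_k),(X_k')\big)=\sup_k\dghp(X_k,X_k')+\Big(\sum_k\big(|X_k|-|X_k'|\big)^2\Big)^{1/2}
\]
on sequences that tend to $\mathbf 0$ and have square-summable masses. The continuum multiplicative graph $\cG(\gamma,\beta,\bc)$ is recalled in Section~\ref{sec:limit}.

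\begin{thm}[Tightness]\label{thm:tight}
Assume~\eqref{H-scale} and that $\hat\gamma$ is bounded. Then $(\bC_k)_{k\ge1}$ is tight in the product topology if and only if~\eqref{H-ext} holds.
\end{thm}

\begin{thm}[Convergence]\label{thm:main}
Assume~\eqref{H-scale}. The following are equivalent.
\begin{enumerate}
\item[(a)] $(\bC_k)_{k\ge1}$ converges in distribution, in the product topology, to a limit whose first term has positive mass with positive probability.
\item[(b)] Both~\eqref{H-param} and~\eqref{H-ext} hold.
\end{enumerate}
In that case Grey's condition holds, and $(\bC_k)_{k\ge1}\Rightarrow\cG(\gamma,\beta,\bc)$ for the distance $\mathrm D$. In particular, the largest rescaled diameter of a component of $B$ converges in distribution to that of the limit.
\end{thm}

\begin{prop}[Other measures and rankings]\label{prop:measures}
Assume~\eqref{H-scale} and (b), and let $\nu\in\{\mu\wh,\nu\bl,\nu\wh\}$. The maximum over all components $C$ of the Prokhorov distance between $\nu|_C$ and $\mu|_C$ tends to $0$ in probability. For each $k$, with probability tending to one, the $k$ largest components and their order are the same for $\nu$ and for $\mu$.
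\end{prop}

Distances in $G$ are half of those in $B$. Hence each component of $B$ containing a black vertex is within $\dghp$-distance $\eps$ of the corresponding component of $G$, which gives the following.

\begin{cor}[Intersection graphs]
These results also hold for $G$, with its graph distance multiplied by $\eps$ and with the measures $\mu\bl$ and $\nu\bl$.
\end{cor}

\subsection{The case with i.i.d.\ weights}

Let the black and white weights be independent samples of positive random variables $X$ and $X'$. Assume that, for some $\alpha,\alpha'\in(1,2]$, the functions
\begin{equation}\label{H-tail}\tag{H-tail}
L(x)=\E[X^3;X\le x],\quad L'(x)=\E[X'^3;X'\le x]\quad\text{vary regularly with indices }2-\alpha,\ 2-\alpha'.
\end{equation}
This includes finite third moments ($\alpha=2$) and tails $\Pb(X>x)\sim Cx^{-\alpha-1}$ with $1<\alpha\le2$. Choose $a_n,a_m'\to\infty$ with $nL(a_n)\sim a_n^3$ and $mL'(a_m')\sim a_m'^3$, and put
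\[
\eps\bl=\frac{a_n^2}{n\E X^2},\qquad \eps\wh=\frac{a_m'^2}{m\E X'^2},\qquad\eps=\max(\eps\bl,\eps\wh).
\]
Let $n,m\to\infty$ in any way such that $\eps\bl/\eps\to\rho$ and $\eps\wh/\eps\to\rho'$; such limits always exist along subsequences. For $\gamma_0\in\R$, take
\[
z^2=mn\,\E X^2\,\E X'^2/(1+\gamma_0\eps).
\]

Let $(\xi_j)$ be the points of a Poisson measure on $(0,\infty)$ of intensity $\Pi_\alpha(dy)=(2-\alpha)y^{-\alpha-2}dy$, and let
\[
\Sigma=\lim_{x\downarrow0}\Big(\sum_{\xi_j>x}\xi_j^2-\int_x^\infty y^2\,\Pi_\alpha(dy)\Big).
\]
For $\alpha=2$ there are no points and $\Sigma=0$. Define $(\xi_j')$ and $\Sigma'$ independently from $\alpha'$. Let $\bc$ be the decreasing rearrangement of all the $\sqrt\rho\,\xi_j$ and $\sqrt{\rho'}\xi_j'$, and let
\[
\gamma=\gamma_0+\rho\Sigma+\rho'\Sigma',\qquad \beta=\rho^{3/2}\one_{\{\alpha=2\}}+\rho'^{3/2}\one_{\{\alpha'=2\}} .
\]

\begin{thm}[All clustering regimes]\label{thm:iid}
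In this setting $(\bC_k)_{k\ge1}\Rightarrow\cG(\gamma,\beta,\bc)$ for the distance $\mathrm D$, where the limit is sampled conditionally on its parameters. The conclusions of Proposition~\ref{prop:measures} hold. The process $Y$ in~\eqref{eq:Y} that encodes the limit has independent increments, and
\[
\E e^{-qY_t}=\exp\Big(-\gamma_0qt+\int_0^t\big(\Psi(q+r)-\Psi(r)\big)dr\Big),
\]
where
\[
\Psi(q)=\rho^{\frac{\alpha+1}2}\frac{\Gamma(3-\alpha)}{\alpha(\alpha-1)}q^\alpha+\rho'^{\frac{\alpha'+1}2}\frac{\Gamma(3-\alpha')}{\alpha'(\alpha'-1)}q^{\alpha'} .
\]
\end{thm}

Large components thus have diameter of order $1/\eps$. They contain of the order of $\sqrt{n/\eps}$ black and $\sqrt{m/\eps}$ white vertices. Under the tail assumptions of~\cite{HW25}, we have $\eps\bl\asymp n^{-(\alpha-1)/(\alpha+1)}$, and similarly for $\eps\wh$. With
\[
\chi=\frac{(\alpha-1)(\alpha'+1)}{(\alpha+1)(\alpha'-1)},
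\]
the phase diagram is as follows.
\begin{center}
\begin{tabular}{lll}
regime & order of distances & $\Psi(q)$\\ \hline
$m/n^\chi\to\infty$ & $n^{(\alpha-1)/(\alpha+1)}$ & a multiple of $q^\alpha$\\
$m/n^\chi\to\theta\in(0,\infty)$ & $n^{(\alpha-1)/(\alpha+1)}$ & a positive combination of $q^\alpha$ and $q^{\alpha'}$\\
$m/n^\chi\to0$ & $m^{(\alpha'-1)/(\alpha'+1)}$ & a multiple of $q^{\alpha'}$
\end{tabular}
\end{center}
For example, if $\alpha=3/2$ and the white weights are bounded, the limit is the Erd\H{o}s--R\'enyi one when $m=o(n^{3/5})$.

\head{Discussion.} The choice $m=\lfloor\theta n\rfloor$, $\gamma_0=0$ gives Theorems~1.1--1.3 of~\cite{HW25}. (The last two print the distance exponent as $1/(\alpha+1)$; the correct value $(\alpha-1)/(\alpha+1)$ is the one in Proposition~2.6 there.) The convergence of the masses alone is due to Clancy~\cite{Cl24}, as is the rule for merging the parameters of the two sides.

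Condition~\eqref{H-ext} does not follow from~\eqref{H-param} and Grey's condition. Take $N$ vertices of weight $\eps=N^{-1/3}$ on each side. Add to each side $\lceil\eps e^{2N}\rceil$ vertices of weight $e^{-N}$. The parameters remain $(0,2,0)$, but $Q(k)\ge(\eps^2/2)^ke^N$, so~\eqref{H-ext} fails. If the extra vertices are all placed on one side, then~\eqref{H-ext} holds, by the argument of Appendix~\ref{sec:iid}. We do not study weaker topologies when~\eqref{H-ext} fails, nor weights of infinite variance.

The proof does not establish convergence of a height process. We sample points by means of a ghost vertex, a device from percolation theory~\cite{AB87}, and compute the law of the subgraph they span. This uses the decomposition into core and kernel of~\cite{JKLP93,ABG10}. The exponential clocks come from~\cite{AL98,BDW21}, and their bipartite form from~\cite{HW25}. The link between dense sampling and Gromov--Hausdorff--Prokhorov convergence is familiar from~\cite{ALW16}. The limit theorem of~\cite{BDW21} serves to identify the limit.

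\head{Organisation of the paper.} Section~\ref{sec:explore} introduces the limit graphs and the exploration, and states the intermediate results. Section~\ref{sec:proof} proves these and deduces the results for deterministic weights. Appendix~\ref{sec:iid} treats i.i.d.\ weights.

\section{Exploration of the bipartite graphs}\label{sec:explore}

We realise $B$ as a multigraph, with an independent Poisson$(\eps w_uw_v)$ number of edges between vertices of opposite colours. This changes no distance. Paths are self-avoiding, and $B[U]$ is the subgraph induced on $U$. We use two standard tools.
\begin{itemize}
\item Mecke's formula~\cite[Theorem 4.4]{LP17}: an expected sum over tuples of distinct edges is computed by adding these edges to the multigraph and multiplying by their rates.
\item The BK inequality~\cite{BK85}: the probability that increasing events occur on disjoint sets of edges is at most the product of their probabilities.
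\end{itemize}

\subsection{The limit graphs}\label{sec:limit}

Let $W$ be a standard Brownian motion and $\mathcal E_j$ exponential variables of rates $c_j$, all independent. Define
\begin{equation}\label{eq:Y}
Y_t=\gamma t-\tfrac12\beta t^2+\sqrt\beta\,W_t+\sum_jc_j\big(\one_{\{\mathcal E_j\le t\}}-c_jt\big).
\end{equation}
Then $\E Y_t=-\psi(t)$ and $\operatorname{Var}Y_t\le t(\beta+\sum_jc_j^3)$. Put
\[
\kappa=\lim_{q\to\infty}\psi'(q)=\begin{cases}\infty&\text{if }\beta>0,\\ \sum_jc_j^2-\gamma&\text{if }\beta=0.\end{cases}
\]
Grey's condition implies $\kappa=\infty$. Under that condition, \cite{BDW22} associates a continuous height process with $Y$. Each of the infinitely many excursions of $Y$ above its running infimum then codes a real tree. Pairs of points are identified according to a Poisson measure of unit intensity under the excursion. The resulting compact spaces, ranked by mass, form $\cG(\gamma,\beta,\bc)$, and their masses are the excursion lengths. In the notation of~\cite{BDW21,BDW22} the parameters are $(-\gamma,\beta,1,\bc)$.

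We need only one approximating sequence for each limit. The next statement combines two results of~\cite[Section 2]{BDW21}: the existence of weights satisfying the conditions of that paper, and its limit theorem for the components.

\begin{thm}[\cite{BDW21}]\label{thm:BDW}
Suppose that $(\gamma,\beta,\bc)$ satisfies Grey's condition. There is a sequence of finite non-increasing positive vectors $\mathtt w$ and positive numbers $\mathtt a,\mathtt b$ with
\[
\frac{\mathtt a}{\mathtt b}\to0,\quad \frac{\mathtt a\mathtt b}{\|\mathtt w\|_1}\to1,\quad
\frac{\mathtt b}{\mathtt a}\Big(\frac{\|\mathtt w\|_2^2}{\|\mathtt w\|_1}-1\Big)\to\gamma,\quad
\frac{\|\mathtt w\|_3^3}{\mathtt a^3}\to\beta+\sum_jc_j^3,\quad\frac{\mathtt w_j}{\mathtt a}\to c_j,
\]
for which the following holds. Join $i$ and $j$ independently with probability $1-\exp(-\mathtt w_i\mathtt w_j/\|\mathtt w\|_1)$. Give each edge length $\mathtt a/\mathtt b$ and vertex $i$ mass $\mathtt w_i/\mathtt b$. Then the components, ranked by mass, converge in distribution to $\cG(\gamma,\beta,\bc)$ in the product topology.
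\end{thm}

\begin{lem}\label{lem:ties}
Almost surely the masses in $\cG(\gamma,\beta,\bc)$ are distinct.
\end{lem}

\begin{proof}
For $t>r$, the conditional law of $Y_t$ given the past up to time $r$ has no atom. This is clear if $\beta>0$. If $\beta=0$, it is the law of a convergent sum of independent two-valued variables indexed by $\{j:\mathcal E_j>r\}$. Since $\sum_jc_j=\infty$, the probabilities $1-e^{-c_j(t-r)}$ almost surely have infinite sum over this set. By L\'evy's criterion, such a sum has no atom.

Suppose that an excursion starts at $g$, straddles a rational $r$, and has the same length $\ell$ as an earlier one. Then $Y_{g+\ell}=\inf_{[0,r]}Y$, and $g+\ell>r$ is one of countably many times determined by the past up to $r$. This has probability zero.
\end{proof}

\subsection{Long paths}

Let $\cP(h)$ be the largest number of vertex-disjoint paths with $h$ edges in $B$. For $K>0$, call $U\subset V$ \emph{$K$-subcritical} if $\sum_{v\in U}w_v^2\le2/\eps-K$.

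\begin{lem}\label{lem:paths}
Let $h\ge1$ be an integer.
\begin{enumerate}
\item[(i)] $\E\,\cP(3h)\le Q(h)^2/(\eps h)$.
\item[(ii)] Let $U$ be $K$-subcritical. Then $B[U]$ contains a path with $9h$ edges with probability at most $e^{-2K\eps h}Q(h)^2/(3\eps h)$. If $\nu$ is any of the four measures, then
\[
\E\sum_{u\ne v}\nu(u)\nu(v)\one_{\{u,v\text{ connected in }B[U]\}}\le2\max(1,\lambda)^3/K .
\]
\item[(iii)] Any rooted forest in $B$ can be cut into trees of height at most $h$ by deleting at most $\cP(h)$ edges.
\end{enumerate}
\end{lem}

Under~\eqref{H-ext}, part (i) shows that $\cP(\lceil\delta/\eps\rceil)$ is tight for every $\delta>0$. In particular, the longest path has $O_\Pb(1/\eps)$ edges.

\subsection{Graph encoding processes}

We shall sometimes delete vertices, after which the two sums of squares differ. We therefore say that a sequence of weights has \emph{type} $(\gamma,\beta,\bc)$ if $\eps\to0$ and
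\begin{itemize}
\item $\sum_{V\bl}w_v^2-1/\eps$ and $\sum_{V\wh}w_v^2-1/\eps$ are bounded, and their sum tends to $\gamma$;
\item $w_{(j)}\to c_j$ for each $j$, and $\sigma_3\to\beta+\sum_jc_j^3<\infty$.
\end{itemize}
Let $E_v$ be independent exponential variables of rates $w_v$. Put
\[
\Lambda\bl(t)=\eps\sum_{v\in V\bl}w_v\one_{\{E_v\le t\}},\qquad Y\bl(t)=\frac{\Lambda\bl(t)-t}\eps,
\]
and define $\Lambda\wh,Y\wh$ likewise. Finally, let
\[
\hat Y_t=Y\bl(t)+Y\wh(\Lambda\bl(t))=\eps^{-1}\big(\Lambda\wh(\Lambda\bl(t))-t\big).
\]

\begin{lem}\label{lem:process}
Suppose that the weights have type $(\gamma,\beta,\bc)$. Then $\Lambda\bl$ and $\Lambda\wh$ tend to the identity, locally uniformly in probability. Every subsequence has a further subsequence along which $(Y\bl,Y\wh)$ converges in distribution, in the Skorokhod topology, to a pair whose sum is distributed as $Y$. For any $b\ge0$ tending to $0$, the process $Y\bl+Y\wh(b+\Lambda\bl)$ converges jointly to that sum.
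\end{lem}

\begin{lem}\label{lem:exc}
Suppose that the weights have type $(\gamma,\beta,\bc)$. For $0<t_1<t_2$,
\[
\liminf\Pb\Big(\exists\,C:\ \min(\mu\bl(C),\mu\wh(C))\ge\tfrac{t_2-t_1}2\Big)\ge\Pb\Big(\inf_{[t_1,t_2]}Y>\inf_{[0,t_1]}Y\Big).
\]
\end{lem}

\begin{proof}
By~\cite[Lemmas 2.2--2.4]{HW25}, which hold for deterministic weights, $B$ can be coupled with $(E_v)$ as follows. Each excursion interval $(g,d)$ of $\hat Y$ above its running infimum corresponds to a component $C$ with $\mu\wh(C)=d-g$ and $\mu\bl(C)=\Lambda\bl(d)-\Lambda\bl(g-)$. Now apply Lemma~\ref{lem:process}.
\end{proof}

\subsection{Exploration from a ghost vertex}

Add a white \emph{ghost} vertex $\partial$ of fixed weight $\omega>0$, joined to the black vertices by the usual rule, and call the resulting multigraph $B^\partial$. The black ends of the ghost edges are called \emph{marks}. They form a Poisson measure of intensity $\omega\mu$, independent of $B$.

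Let $S\subset V\cup\{\partial\}$ contain $\partial$, and let $\cK$ be the set of vertices connected to $S$ in $B^\partial$. We generate $\cK$ using a black and a white dial, both starting at $0$. Each $v\notin S$ carries a Poisson process of rate $w_v$ on the dial of its own colour, with first point $E_v$.

Initially the vertices of $S$ are active. At each step we \emph{treat} an active vertex $u$, taking those of $S$ first. This means that we advance the dial of the opposite colour by $\eps w_u$. Each point swept over that belongs to an untreated vertex $v$ gives an edge $uv$. If the point is $E_v$, then $v$ becomes an active child of $u$. After its treatment $u$ is no longer active, and we stop when no vertex is active. Edges inside $S$ are sampled separately.

The order of treatment may depend on the forest found so far. Each pair meeting $\cK$ is examined once, with fresh randomness, so the edges have the correct law. Edges outside the forest are called \emph{surplus edges}.

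\begin{lem}\label{lem:cluster}
Given $(E_v)$, the number of surplus edges is Poisson with mean
\[
A(S)=\eps\,w(\cK\bl)w(\cK\wh)-\sum_{v\in\cK\setminus S}w_vE_v .
\]
Suppose that $w(S)\to x\in(0,\infty)$ and that the weights of $V\setminus S$ have type $(\gamma,\beta,\bc)$ with $\kappa>0$. Then $\tau=\inf\{t:Y_t=-x\}$ is finite almost surely, and
\[
\big(\eps w(\cK\wh),\ \eps w(\cK\bl),\ A(S)\big)\Rightarrow\Big(\tau,\ \tau,\ \int_0^\tau(x+Y_t)\,dt\Big).
\]
\end{lem}

The next lemma says that deleting a small ball around a heavy ghost leaves a strongly subcritical graph.

\begin{lem}\label{lem:rest}
Assume~\eqref{H-scale} and~\eqref{H-param}. Let $0<K<\kappa$, let $\delta,\eta>0$, and put $h=\lceil\delta/\eps\rceil$. Let $U$ be the set of vertices at graph distance more than $2h$ from $\partial$. Given $U$, the graph $B[U]$ has its original law. For all large $\omega$,
\[
\limsup\Pb(U\text{ is not $K$-subcritical})\le\eta.
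\]
\end{lem}

\begin{lem}\label{lem:mass}
Assume~\eqref{H-scale} and~\eqref{H-param}, with $\kappa>0$. Then $\sum_C\mu\bl(C)^2$ and $\sum_C\mu\wh(C)^2$ are tight. If $\kappa=\infty$, then for each $\eta>0$ and each of the four measures $\nu$,
\[
\lim_{\omega\to\infty}\limsup\Pb\Big(\max_{C\text{ unmarked}}\nu(C)>\eta\Big)=0,\qquad
\lim_{a\downarrow0}\limsup\Pb\Big(\sum_{C:\,\mu(C)\le a}\mu(C)^2>\eta\Big)=0 .
\]
\end{lem}

\subsection{Limit theorems for the sampled graph}

The \emph{core} is obtained from the component of $\partial$ in $B^\partial$ by repeatedly deleting vertices of degree one other than $\partial$. Suppressing the vertices of degree two other than $\partial$ then gives the \emph{kernel} $\Gamma$. This is a connected multigraph rooted at $\partial$, considered up to isomorphism, in which every other vertex has degree at least three. An edge $e$ of $\Gamma$ that replaces $k_e$ edges has length $l_e=\eps k_e/2$.

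If a component $C$ of $B$ has at least two marks, let $\mathbf M(C)$ be its set of marked vertices, with the distance $\frac\eps2\dgr$ of $B$ and mass $1/\omega$ for each mark. Otherwise let $\mathbf M(C)=\mathbf 0$.

The main results follow from four propositions, all under~\eqref{H-scale}.

\begin{prop}[Necessity of extinction]\label{prop:nec}
If $\hat\gamma$ is bounded and $(\bC_k)$ is tight in the product topology, then~\eqref{H-ext} holds.
\end{prop}

\begin{prop}[Convergence of the kernel]\label{prop:core}
Under~\eqref{H-param} and~\eqref{H-ext}, Grey's condition holds. For each $\omega$, the pair $(\Gamma,l)$ converges in distribution to a limit whose law depends only on $(\omega,\gamma,\beta,\bc)$.
\end{prop}

\begin{prop}[Approximation by the marks]\label{prop:sample}
Under~\eqref{H-param} and~\eqref{H-ext}, for each $\eta>0$,
\begin{gather}
\lim_{\omega\to\infty}\limsup\Pb\Big(\max_C\dghp(C,\mathbf M(C))>\eta\Big)=0,\label{eq:sample}\\
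\lim_{k\to\infty}\limsup\Pb\Big(\max_{j>k}\operatorname{diam}\bC_j>\eta\Big)=0.\label{eq:diam}
\end{gather}
\end{prop}

\begin{prop}[Recovery of the parameters]\label{prop:ident}
If~\eqref{H-param} holds and $(\bC_k)$ converges in distribution for $\mathrm D$, then the law of the limit determines $(\gamma,\beta,\bc)$.
\end{prop}

\section{Proof}\label{sec:proof}

\subsection{Some results on paths and on the exploration}

\begin{proof}[Proof of Lemma~\ref{lem:paths}]
(i) We claim that a path with $k$ edges starts at $v$ with probability at most $1-e^{-w_vq_k}$, where $q_k$ has the colour of $v$. This is trivial for $k=0$. Say that $v$ is black, and let $H$ be the set of white vertices from which a path with $k$ edges starts in $B-v$. By Jensen's inequality and induction,
\[
\Pb(v\text{ is adjacent to }H)=\E\big[1-e^{-\eps w_vw(H)}\big]\le1-e^{-w_v\phi\wh(q_k\wh)} ,
\]
which proves the claim. By the BK inequality, the expected number of pairs $uv$ that form the middle edge of a path with $2h+1$ edges is at most
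\[
\sum_{u\in V\bl,\,v\in V\wh}\eps w_uw_v(1-e^{-w_uq_h\bl})(1-e^{-w_vq_h\wh})=\frac{q_{h+1}\bl q_{h+1}\wh}\eps\le\frac{Q(h)^2}\eps .
\]
A path with $3h$ edges contains $h$ such pairs, and (i) follows.

(ii) Put $\lambda_U\bl=\eps\sum_{U\bl}w_v^2$, and define $\lambda_U\wh$ likewise. Then $\lambda_U\bl\lambda_U\wh\le(1-K\eps/2)^2\le e^{-K\eps}$. The numbers $q_k$ computed from $U$ are at most those computed from $V$. Every two steps they are multiplied by at most $\lambda_U\bl\lambda_U\wh$. At step $3h$ they are therefore at most $e^{-K\eps h}Q(h)$, and the proof of (i), applied in $U$, gives the first bound. If $\nu$ is a black measure, counting paths bounds the expectation by
\[
\Big(\sum_v\nu(v)w_v\Big)^2\eps\,\lambda_U\wh\sum_{k\ge0}(\lambda_U\bl\lambda_U\wh)^k .
\]
Here $\sum_v\nu(v)w_v$ is $\lambda$ or $1$, and the series is at most $2/(K\eps)$. The white case is symmetric.

(iii) In a tree of height more than $h$, take a deepest vertex and cut the edge above its $h$-th ancestor. The detached tree has height exactly $h$. Repeat. The detached trees contain disjoint paths with $h$ edges.
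\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:process}]
This is the argument of~\cite{AL98}, applied to each colour. Pass to a subsequence along which, for each colour, the ranked weights, $\sum w_v^3$ and $\sum w_v^2-1/\eps$ all converge. Denote the parameters of the black side by $(\gamma\bl,\beta\bl,\bc\bl)$. We have
\[
Y\bl(t)=\Big(\sum_{V\bl}w_v^2-\frac1\eps\Big)t+\sum_{V\bl}I_v(t),\qquad I_v(t)=w_v\big(\one_{\{E_v\le t\}}-w_vt\big).
\]
The process $I_v(t)+w_v^2(t-E_v)^+$ is a martingale with bracket $w_v^3\min(t,E_v)$. Hence, for any set $H$,
\begin{equation}\label{eq:doob}
\E\sup_{t\le T}\Big|\sum_{v\in H}I_v(t)\Big|\le2\Big(T\sum_Hw_v^3\Big)^{1/2}+T^2\sum_Hw_v^3 .
\end{equation}
Let $J\to\infty$ so slowly that the cubes of the $J$ largest black weights converge in $\ell^1$ to $((c_j\bl)^3)$. By~\eqref{eq:doob}, these vertices contribute the series in~\eqref{eq:Y}. The other weights tend uniformly to $0$, and the sum of their cubes tends to $\beta\bl$. Their martingale part converges to $\sqrt{\beta\bl}\,W$ by the martingale central limit theorem. Their sum $\sum w_v^2(t-E_v)^+$ converges to $\beta\bl t^2/2$, as its mean does and its variance vanishes.

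Thus $Y\bl$ converges to a process of the form~\eqref{eq:Y}, and so does $Y\wh$. The limits are independent, have no common jumps, and sum to $Y$. Since $\Lambda\bl(t)-t=\eps Y\bl(t)$, the assertion about $\Lambda\bl$ follows, and likewise for $\Lambda\wh$. The last assertion follows from the continuity of composition at a continuous strictly increasing time change~\cite[Theorem 3.1]{Wh80}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cluster}]
For $v\in\cK\setminus S$, let $R_v$ be the reading of the dial of $v$ when $v$ is treated. The surplus edges are the edges inside $S$ and the points of each such $v$ in $(E_v,R_v]$. Given $(E_v)$, their number is Poisson with mean
\[
\eps w(S\bl)w(S\wh)+\sum_vw_v(R_v-E_v).
\]
Now $R_v/\eps$ is the weight of the vertices of the opposite colour treated before $v$. Each black--white pair of $\cK$ is thus counted exactly once, and the mean equals $A(S)$.

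Define $\Lambda\bl,\Lambda\wh,Y\bl,Y\wh$ from $V\setminus S$. The final readings $t=\eps w(\cK\wh)$ and $t'=\eps w(\cK\bl)$ form the least solution of
\[
t=\eps w(S\wh)+\Lambda\wh(t'),\qquad t'=\eps w(S\bl)+\Lambda\bl(t).
\]
Hence $t$ is the first zero of
\[
r\mapsto w(S)+Y\bl(r)+Y\wh\big(\eps w(S\bl)+\Lambda\bl(r)\big).
\]
This process has no negative jumps, and it converges to $x+Y$ by Lemma~\ref{lem:process}. Since $\kappa>0$, the mean and variance of $Y$ show that $Y_r\to-\infty$ in probability, so $\tau<\infty$.

To see that $Y$ goes below $-x$ immediately after $\tau$, replace $\one_{\{\mathcal E_j\le r\}}$ in~\eqref{eq:Y} by a Poisson process of rate $c_j$ with first point $\mathcal E_j$, and delete the parabolic term. This gives a spectrally positive L\'evy process with exponent $\psi$ whose increments dominate those of $Y$. It is not a subordinator, since $\kappa>0$. So it falls immediately below its value at the stopping time $\tau$~\cite[Theorem VII.1]{Be96}, and so does $Y$. It follows that $t\Rightarrow\tau$, jointly with the processes. Moreover $t'-t=\eps(w(S\bl)+Y\bl(t))=O_\Pb(\eps)$.

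Integration by parts gives
\[
\sum_{v\in\cK\bl\setminus S}w_vE_v=\frac1\eps\int_0^tr\,d\Lambda\bl(r)=\frac{t^2}{2\eps}+tY\bl(t)-\int_0^tY\bl ,
\]
and similarly on the white side. Therefore
\[
A(S)=-\frac{(t-t')^2}{2\eps}-tY\bl(t)-t'Y\wh(t')+\int_0^tY\bl+\int_0^{t'}Y\wh .
\]
As $Y\bl(t)+Y\wh(t')=-w(S)$, this equals $tw(S)+\int_0^t(Y\bl+Y\wh)+O_\Pb(\eps)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rest}]
Explore from $S=\{\partial\}$ in breadth-first order. The ball of radius $2h$ is found without examining any pair inside $U$, which proves the first assertion. When the ball of radius $2k$ has been found, the dials read $t_k$ and $\Lambda\bl(t_k)$, where $t_0=0$ and
\[
t_{k+1}=\eps\omega+\Lambda\wh(\Lambda\bl(t_k))=t_k+\eps\big(\omega+\hat Y_{t_k}\big).
\]
The sequence $(t_k)$ is non-decreasing. Fix $T>0$. If $\omega\ge2T/\delta+\sup_{[0,2T]}|\hat Y|$, then $t_h\ge2T$. If also $\Lambda\bl(2T)\ge T$, then $U\subset\{v:E_v>T\}$. By Lemma~\ref{lem:process}, both inequalities hold with probability close to one when $\omega$ is large.

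The variable $\sum_vw_v^2\one_{\{E_v>T\}}-2/\eps$ has mean $\hat\gamma-\sum_vw_v^2(1-e^{-w_vT})$, which tends to $-\psi'(T)$. Its variance is at most $\sum_vw_v^4e^{-w_vT}\le\sigma_3/T$. Since $\psi'(T)\to\kappa>K$, it suffices to choose $T$ large and then $\omega$ large.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mass}]
For fixed $\omega$, the total black and white masses of the marked components are tight, by Lemma~\ref{lem:cluster}. The unmarked components are components of $B[U]$, with $U$ as in Lemma~\ref{lem:rest}. If $U$ is $K$-subcritical, then by Lemma~\ref{lem:paths}(ii) the conditional mean of
\[
\sum_{C\text{ unmarked}}\ \sum_{u\ne v\in C}\nu(u)\nu(v)
\]
is eventually at most $3/K$. For $\mu\bl$ and $\mu\wh$ the diagonal terms sum to at most $\eps\lambda$. This proves tightness.

The atoms of all four measures tend uniformly to $0$; for the counting measures, note that $w(V\bl)\ge(\lambda/\eps)^2/\sigma_3$. If $\kappa=\infty$, we may take $K$ arbitrarily large, and the first limit follows. For the second, the marked components contribute at most $a$ times their total mass. Choose first $K$, then $\omega$, then $a$.
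\end{proof}

\subsection{Proof of Proposition~\ref{prop:nec}}

Suppose that $(\bC_k)$ is tight and that~\eqref{H-ext} fails. Pass to a subsequence along which~\eqref{H-param} holds and $Q(h+1)\to\infty$, where $\eps h\to\delta>0$. Since $Q(h+1)\le\max(1,\lambda)\min(q_h\bl,q_h\wh)$, both $q_h\bl$ and $q_h\wh$ tend to infinity. Call a component \emph{tall} if its graph diameter is at least $h-1$.

\head{Step 1: $\kappa>0$.} Otherwise $\beta=0$ and $\gamma\ge\sum_jc_j^2$. Also $c_1>0$, by~\eqref{H-scale}. Then $Y$ is non-decreasing and eventually positive. Lemma~\ref{lem:exc} gives $|\bC_1|\to\infty$ in probability, contrary to tightness.

\head{Step 2: the total mass $\mathcal W$ of the tall components tends to infinity.} Let $Z_k$ be the weight of the sphere of radius $k$ around $\partial$, and let $\mathcal F_k$ be generated by the spheres of radii at most $k$. For $0\le k\le h$ put
\[
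F_k=1-\exp(-Z_kq_{h-k}),
\]
where $q_{h-k}$ has the colour of that sphere. Thus $F_0=1-e^{-\omega q_h\wh}\to1$ and $F_h=\one_{\{Z_h>0\}}$.

Fix $k<h$. For the colour of sphere $k+1$, let $q=q_{h-k-1}$ and define the probability weights
\[
p_v=\eps w_v(1-e^{-w_vq})/\phi(q).
\]
Given $\mathcal F_k$, the vertices of that colour outside the ball of radius $k$ enter sphere $k+1$ independently, with probabilities $1-e^{-\eps Z_kw_v}$. Sum over these vertices and use $1-e^{-y}\ge ye^{-y}$ to obtain
\[
\E[1-F_{k+1}\mid\mathcal F_k]\le\exp\Big(-\sum_v(1-e^{-\eps Z_kw_v})(1-e^{-w_vq})\Big)\le\exp\big(-Z_kq_{h-k}(1-\ell_k)\big),
\]
where
\[
\ell_k=\sum_vp_v\,\Pb\big(\dgr(\partial,v)\le k+1\mid\mathcal F_k\big),
\]
this last sum running over the whole colour class. By concavity, $\E[F_{k+1}\mid\mathcal F_k]\ge(1-\ell_k)F_k\ge F_k-\ell_k$.

Counting paths gives $\Pb(\dgr(\partial,v)\le h)\le\eps\omega w_v\sum_{i<h}\lambda^i=O(\omega w_v)$. Since $p_v/w_v^2$ is a decreasing function of $w_v$, Chebyshev's sum inequality gives
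\[
\sum_vp_vw_v\le\frac{\sum_vw_v^3}{\sum_vw_v^2}=O(\eps).
\]
Hence $\sum_{k<h}\E\ell_k\le M\omega$ for a constant $M$ independent of $\omega$, and $\limsup\Pb(Z_h=0)\le M\omega$.

If $Z_h>0$, some tall component is marked. Therefore $\limsup\E e^{-\omega\mathcal W}\le M\omega$ for every $\omega>0$. It follows that $\limsup\Pb(\mathcal W\le x)\le e^{\omega x}M\omega$, and we let $\omega\downarrow0$.

\head{Step 3: sprinkling.} Write $B=B^-\cup B^+$, where the independent multigraphs $B^-$ and $B^+$ have rates $(1-\eps)\eps w_uw_v$ and $\eps^2w_uw_v=\mu\bl(u)\mu\wh(v)$. The graph $B^-$ has weights $\sqrt{1-\eps}\,w_v$ and type $(\gamma-2,\beta,\bc)$. By concavity of $\phi\bl$ and $\phi\wh$, its numbers $q_k$ are at least $(1-\eps)^k$ times those of $B$. So Step 2 applies to $B^-$.

Let $D$ be a component of $B^-$ maximising $\min(\mu\bl,\mu\wh)$. A process of the form~\eqref{eq:Y} with $(\beta,\bc)\ne(0,0)$ is almost surely not non-increasing. By Lemma~\ref{lem:exc}, there is $a>0$ such that
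\[
\mathcal A=\{\min(\mu\bl(D),\mu\wh(D))\ge a\}
\]
has probability bounded away from $0$.

Given $B^-$, on $\mathcal A$, the tall components $C\ne D$ of $B^-$ are joined to $D$ by an edge of $B^+$ independently, with probabilities at least $1-e^{-a\mu(C)}$. Their largest mass is tight and their total mass diverges. So on $\mathcal A$ the number joined to $D$ tends to infinity in probability.

Let $\hat D$ be the component of $B$ containing $D$, and let $N$ count the edges of $B^+$ in $\hat D$ that are not bridges of $B$. Adding an edge inside $\hat D$ does not change its vertex set. Mecke's formula therefore gives
\[
\E\big[N;\ \mu\bl(\hat D)\mu\wh(\hat D)\le x\big]=\E\big[\mu\bl(\hat D)\mu\wh(\hat D);\ \mu\bl(\hat D)\mu\wh(\hat D)\le x\big]\le x .
\]
By Step 1 and Lemma~\ref{lem:mass}, $N$ is tight.

Discard the at most $2N$ components of $B^-$ that meet one of these edges. Each remaining tall component joined to $D$ is attached by a bridge, and its internal distances are the same in $B$ as in $B^-$. It contains a vertex at distance at least $(h-1)/2$ from that bridge. These vertices lie beyond different bridges, so their mutual graph distances are at least $h-1$.

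Thus on $\mathcal A$ the component $\hat D$ contains a diverging number of points at mutual rescaled distances at least $\delta/3$. Its mass is at least $a$, so its rank is tight by Lemma~\ref{lem:mass}. Packing numbers are bounded on $\dghp$-compact sets, and we have contradicted the tightness of $(\bC_k)$. \qed

\subsection{Proof of Proposition~\ref{prop:core}}

\head{Step 1: Grey's condition.} Let $f=\phi\wh\circ\phi\bl$, so that $q_{k+2}\bl=f(q_k\bl)$. We have
\[
\phi\bl(q)=\lambda q-\eps\sum_{V\bl}w_v(e^{-w_vq}-1+w_vq),
\]
and similarly for $\phi\wh$. Hence $f(q)=q-\eps(\psi(q)+o(1))$ locally uniformly. By Euler's method, the $\lfloor1/\eps\rfloor$-th iterate of $f$ at $x$ tends to $u_x(1)$, where $u_x'=-\psi(u_x)$ and $u_x(0)=x$. This iterate is at most $Q(2\lfloor1/\eps\rfloor)$. So~\eqref{H-ext} implies $\sup_xu_x(1)<\infty$, which forces Grey's condition. In particular $\kappa=\infty$.

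\head{Step 2: tightness.} The number $r$ of surplus edges in the exploration from $\{\partial\}$ is tight, by Lemma~\ref{lem:cluster}. This is the cycle rank of $\Gamma$, so $\Gamma$ has at most $3r$ edges. The interior vertices of an edge of $\Gamma$ form a path in $B$, so the lengths are tight by Lemma~\ref{lem:paths}(i). It remains to prove vague convergence for each fixed kernel.

\head{Step 3: an exact formula.} Fix a kernel $\Gamma$, and label and orient its edges. Let $F$ be a continuous compactly supported function of $l\in[0,\infty)^{E(\Gamma)}$, invariant under the group $\operatorname{Aut}\Gamma$ of root-preserving automorphisms acting on half-edges.

To specify a core with this kernel, choose a label $v_p\in V$ for each vertex $p\ne\partial$ of $\Gamma$. Next choose integers $k_e\ge1$, whose parities are determined by the colours of the ends of $e$. Finally choose $k_e-1$ interior labels of alternating colours on each edge. All labels must be distinct. Let $S$ consist of the labels and $\partial$.

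Add the edges so specified to $B^\partial$. They form the core of the new multigraph exactly when the exploration of $B^\partial$ from $S$ has no surplus edge. This has probability $\E e^{-A(S)}$. The product of the rates of the added edges is $\eps^{\sum k_e}\prod_{v\in S}w_v^{\deg v}$. By Mecke's formula,
\begin{equation}\label{eq:core}
\E[F(l);\ \text{kernel}=\Gamma]=\frac{\omega^{\deg\partial}}{|\operatorname{Aut}\Gamma|}\sum_{(v_p)}\prod_{p\ne\partial}w_{v_p}^{\deg p}\sum_{(k_e)}F\Big(\frac{\eps k}2\Big)\prod_e\big(\eps\lambda^{k_e-1}\big)\,\E\big[\one_{\{\text{distinct}\}}e^{-A(S)}\big].
\end{equation}
In the last expectation the interior labels are independent, each with law $\eps w_v^2/\lambda$ on the appropriate colour class.

\head{Step 4: passage to the limit.} For either parity, the values $\eps k_e/2$ have spacing $\eps$. The inner sum in~\eqref{eq:core} is thus a Riemann sum. If $\eps k/2\to l$, then $\prod_e\lambda^{k_e-1}\to e^{\gamma|l|}$, where $|l|=\sum_el_e$.

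Identify the vertices of $V$ with their ranks. For $d\ge3$, the measure $\sum_jw_{(j)}^d\delta_j$ converges weakly on $\mathbb N\cup\{\infty\}$ to
\[
\pi_d=\sum_jc_j^d\delta_j+\beta\one_{\{d=3\}}\delta_\infty .
\]
If some $\pi_{\deg p}$ vanishes, then~\eqref{eq:core} tends to $0$. Otherwise factor out $\prod_p\sigma_{\deg p}$, and regard the $v_p$ as independent labels with laws proportional to $w_v^{\deg p}$. They converge in law to labels $j_p$ with laws proportional to $\pi_{\deg p}$.

Fix $l$ with positive entries. Let $k_e$ be the least integer of the required parity that is at least $2l_e/\eps$. Whatever the parities, there are $|l|/\eps+O(1)$ interior labels of each colour. We have three estimates, for fixed $J$.
\begin{itemize}
\item The numbers of interior labels of ranks $j\le J$ converge to independent Poisson variables $N_j$ of means $|l|c_j^2$, independent of $(j_p)$.
\item The total weight of the interior labels of rank greater than $J$ has mean $|l|\sum_{j>J}w_{(j)}^3+o(1)$ and variance $O(w_{(J)})$.
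\item The probability that some rank greater than $J$ is used twice, by labels of either kind, is $O(w_{(J)})$.
\end{itemize}
Put $N_j'=N_j+\#\{p:j_p=j\}$ and let $J\to\infty$. The indicator of distinctness converges in law to that of $\{N_j'\le1\text{ for all }j\}$. Jointly, on this event, the set of ranks in $S$ converges pointwise to $H=\{j:N_j'=1\}$, and
\[
w(S)\to x=\omega+\beta|l|+\sum_{j\in H}c_j<\infty .
\]
By Skorokhod's representation, we may take these convergences to be almost sure.

For $d=2,3$, the ranks greater than $J$ contribute at most $w_{(J)}^{d-1}w(S)$ to $\sum_{S\setminus\{\partial\}}w_v^d$. This sum therefore tends to $\sum_Hc_j^d$. Hence $V\setminus S$ has type
\[
\Big(\gamma-\sum_{j\in H}c_j^2,\ \beta,\ (c_j)_{j\notin H}\Big),
\]
for which again $\kappa=\infty$. By Lemma~\ref{lem:cluster}, $\E[e^{-A(S)}\mid S]$ converges to a function of $(x,H,\gamma,\beta,\bc)$. Bounded convergence, first in the labels and then in $l$, shows that~\eqref{eq:core} converges. The limit involves neither the colours nor any feature of the weights other than $(\gamma,\beta,\bc)$. \qed

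\subsection{Proof of Proposition~\ref{prop:sample}}

Recall that $\kappa=\infty$. Fix $\delta>0$ and put $h=\lceil\delta/\eps\rceil$. In this proof, an event is \emph{likely} if its probability tends to one when we pass to the limit along the sequence and then let $\omega\to\infty$.

\head{Distances.} Take $U$ as in Lemma~\ref{lem:rest}, and apply Lemma~\ref{lem:paths}(ii) with $K$ large. Since $Q(h)$ is bounded, it is likely that $B[U]$ has no path with $9h$ edges. Assume this. A vertex within graph distance $9h$ of $V\setminus U$ is within $11h$ of a mark. Any other vertex has its ball of radius $9h$ inside $U$, so its component has graph diameter at most $18h$.

In rescaled distances, the following event $\mathcal A$ is therefore likely: every component with at most one mark has diameter at most $12\delta$, and in every other component the marks are $12\delta$-dense.

\head{Measures.} Let $N(\cdot)$ count marks. If $\delta\omega\ge2$, the second factorial moment gives
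\[
\Pb\big(\exists\,C:\ \mu(C)\le a,\ N(C)\ge\delta\omega\ \big|\ B\big)\le\frac2{\delta^2}\sum_{C:\,\mu(C)\le a}\mu(C)^2 .
\]
By Lemma~\ref{lem:mass}, we can choose $a\le\delta$, independently of $\omega$, to make this as small as we wish with probability as close to one as we wish. Outside the event on the left, both $\mu$ and $N/\omega$ give mass at most $\delta$ to each component of mass at most $a$.

The components of mass greater than $a$ have tight number and tight total mass. By Lemma~\ref{lem:paths}(i),(iii), they can be partitioned into a tight number of sets $H_i$ of diameter at most $\eps h$, without reference to the marks. Then
\[
\E\Big[\sum_i\big|\mu(H_i)-N(H_i)/\omega\big|\ \Big|\ B\Big]\le\sum_i\sqrt{\mu(H_i)/\omega}.
\]
It is therefore likely that, on every component, $\mu$ and $N/\omega$ are within Prokhorov distance $2\delta$. Together with $\mathcal A$, this proves~\eqref{eq:sample}, since $\delta$ is arbitrary.

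\head{Small components.} Given $B$, a component of mass at most $1/\omega$ is unmarked with probability at least $e^{-1}$. Hence
\[
\Pb\big(\exists\,C:\ \mu(C)\le1/\omega,\ \operatorname{diam}C>12\delta\big)\le e\,\Pb(\mathcal A^c).
\]
The number of components of mass greater than $1/\omega$ is tight, and~\eqref{eq:diam} follows. \qed

\subsection{Proof of Proposition~\ref{prop:ident}}

For $k\ge2$ and $r>0$, define
\[
\mathcal V_k(r)=\sum_C\int_C\mu\big(\text{ball of radius $r$ about }v\big)^{k-1}\mu(dv),
\]
using the rescaled distance. Put $s_k=\lim\sigma_k=\sum_jc_j^k+\beta\one_{\{k=3\}}$ for $k\ge3$. We show that, for $r\le1$,
\begin{equation}\label{eq:balls}
\E\mathcal V_2(r)=r+\tfrac12\gamma r^2+O(r^3)+o(1),\qquad \E\mathcal V_k(r)=\tfrac1ks_kr^k+O(r^{k+1})+o(1)\quad(k\ge3),
\end{equation}
where $o(1)$ refers to the limit along the sequence.

\head{Upper bound.} A tuple $(v_1,\dots,v_k)$ counted by $\mathcal V_k(r)$ is spanned by a tree of geodesics from $v_1$. Attach to each $v_i$ an artificial white leaf of weight one, labelled $i$. The rate of the new edge is exactly $\mu(v_i)$. Suppressing vertices of degree two gives one of finitely many shapes with $k$ labelled leaves.

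As in~\eqref{eq:core}, the expected weighted number of trees of a given shape is at most
\[
\prod_ps_{\deg p}\int e^{\gamma|l|}\,dl+o(1).
\]
The product is over branch points, and the integral is over the lengths for which all leaves are within distance $r$ of leaf $1$. For $k=2$ this is $\int_0^re^{\gamma l}dl+o(1)$. For $k\ge3$, the star contributes $s_kr^k/k+O(r^{k+1})$. Every other shape has at least $k+1$ edges and contributes $O(r^{k+1})$. The same argument shows that $\E\mathcal V_k(r)$ is bounded for any fixed $r$.

\head{Lower bound.} Count only stars, which are paths when $k=2$. The probability of a repeated label is $O(r^2)+o(1)$ for $k=2$, and $O(r)+o(1)$ for $k\ge3$. If a tuple is spanned by two different stars, each has a bypass: a path of rescaled length at most $2r$, using other edges, between two of its vertices. So $\mathcal V_k(r)$ is at least the weighted number of stars with no bypass.

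Given a star whose vertex set in $V$ is $S$, the expected number of bypasses is $O(r)w(S)^2$. Under the law of independent labels, $\E w(S)^2$ is $O(r)+o(1)$ for $k=2$, and $O(1)$ for $k\ge3$. Subtracting these errors proves~\eqref{eq:balls}.

\head{Conclusion.} Given two tuples, either their geodesic trees are disjoint, or all $2k$ vertices are within distance $3r$ of the first. By the BK inequality,
\[
\E\mathcal V_k(r)^2\le\big(\E\mathcal V_k(r)\big)^2+\E\mathcal V_{2k}(3r),
\]
so $\mathcal V_k(r)$ is uniformly integrable. Convergence for $\mathrm D$ implies that $\mathcal V_k(r)$ converges in distribution to the same functional of the limit, for all but countably many $r$. By~\eqref{eq:balls}, the law of the limit determines $\gamma$ and every $s_k$. The sums $(s_k)_{k\ge4}$ determine $\bc$, and $s_3$ then determines $\beta$. \qed

\subsection{Proof of the main theorems}

\begin{proof}[Proof that (b) implies convergence in Theorem~\ref{thm:main}]
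Grey's condition holds by Proposition~\ref{prop:core}. We first construct a reference sequence $\tilde B$ of bipartite graphs. Take $\mathtt w,\mathtt a,\mathtt b$ from Theorem~\ref{thm:BDW}. Let the black weights be $\mathtt w$, take $m$ white vertices of weight one, and put $z=\sqrt{m\|\mathtt w\|_1}$.

Fix $\mathtt w$ and let $m\to\infty$. White vertices of degree at least three disappear. The numbers of white vertices with neighbourhoods $\{i,j\}$ become independent Poisson variables of means $\mathtt w_i\mathtt w_j/\|\mathtt w\|_1$. So the intersection graph converges in total variation to the graph of Theorem~\ref{thm:BDW}.

Now let $m$ grow fast enough along the sequence, and use the scale $\mathtt a/\mathtt b$. We have $\lambda^2=\|\mathtt w\|_2^2/\|\mathtt w\|_1$. The normalised black weights are $(1+o(1))\mathtt w_i/\mathtt a$, uniformly in $i$, and the white contribution to $\sigma_3$ vanishes. Hence $\tilde B$ satisfies~\eqref{H-scale} and~\eqref{H-param} with parameters $(\gamma,\beta,\bc)$. Its components $(\tilde\bC_k)$ converge to $\cG(\gamma,\beta,\bc)$ in the product topology. By Proposition~\ref{prop:nec}, it also satisfies~\eqref{H-ext}.

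Fix $\eta>0$, and choose $\omega$ so that the probability in~\eqref{eq:sample} is eventually less than $\eta$ for both $B$ and $\tilde B$. By Proposition~\ref{prop:core}, couple the two graphs and their marks so that, with probability tending to one, the kernels agree and their lengths differ by $o(1)$.

Split $\partial$ in the kernel into one leaf for each incident half-edge. The resulting components with at least two leaves correspond to the components of $B$ with at least two marks. Their distances between leaves are the distances between marks, increased by $\eps$. Thus, with probability at least $1-3\eta$ eventually, there is a partial matching of the components of $B$ and $\tilde B$ such that matched components are within $\dghp$-distance $3\eta$, and unmatched components are within $\eta$ of $\mathbf 0$.

Fix $k$. If the successive gaps between $|\tilde\bC_1|,\dots,|\tilde\bC_{k+1}|$ exceed $6\eta$, the matching pairs $\bC_j$ with $\tilde\bC_j$ for all $j\le k$. By Lemma~\ref{lem:ties}, the limiting probability of this event tends to one as $\eta\downarrow0$. This proves convergence in the product topology.

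Finally, Lemma~\ref{lem:mass} and~\eqref{eq:diam} show that replacing $\bC_j$ by $\mathbf 0$ for $j>k$ changes the sequence by a $\mathrm D$-distance that is small in probability, uniformly, as $k\to\infty$. The same holds for the limit by the portmanteau theorem. Convergence for $\mathrm D$ follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Necessity is Proposition~\ref{prop:nec}. Conversely, every subsequence has a further subsequence satisfying~\eqref{H-param}, along which we have just proved convergence.
\end{proof}

\begin{proof}[Proof that (a) implies (b) in Theorem~\ref{thm:main}]
If $\hat\gamma\to-\infty$ along a subsequence, Lemma~\ref{lem:paths}(ii) with $U=V$ gives $\E\sum_C\mu(C)^2\le\eps+2/|\hat\gamma|\to0$, contrary to (a).

Suppose that $\hat\gamma\to+\infty$ along a subsequence. For a fixed $\gamma>0$, multiply all weights by $\sqrt{(1+\gamma\eps/2)/\lambda}\le1$. This gives a subgraph with smaller masses. Along a further subsequence it has a type $(\gamma,\beta,\bc)$ with $\beta+\sum_jc_j^3\le\lim\sigma_3$. By~\eqref{eq:doob}, $\E\sup_{t\le T}|Y_t-\gamma t|$ is bounded independently of $\gamma$. Hence $\Pb(\inf_{[1,T]}Y>0)\to1$ as $\gamma\to\infty$. Since $T$ is arbitrary, Lemma~\ref{lem:exc} shows that $|\bC_1|$ is not tight, again contrary to (a).

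So $\hat\gamma$ is bounded, and~\eqref{H-ext} holds by Proposition~\ref{prop:nec}. Every subsequence has a further subsequence satisfying~\eqref{H-param}, along which the convergence holds for $\mathrm D$. By Proposition~\ref{prop:ident}, all these subsequences have the same parameters. Thus~\eqref{H-param} holds.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:measures}]
For each of the four measures $\nu$,
\begin{equation}\label{eq:lln}
\nu(\{v:E_v\le t\})\to t\quad\text{locally uniformly in probability.}
\end{equation}
For $\mu\bl$ and $\mu\wh$, this is Lemma~\ref{lem:process}. For $\nu\bl$, the variance is at most $t/w(V\bl)\to0$. The mean differs from $t$ by at most $t^2\sum_{V\bl}w_v^2/w(V\bl)$, which is $O(\eps)$ by the Cauchy--Schwarz inequality. Uniformity follows from monotonicity, and $\nu\wh$ is treated in the same way.

Fix $\omega$ and explore from $\{\partial\}$, always treating a most recently found active vertex. For $v\ne\partial$, let $T_v$ consist of $v$ and its descendants. These vertices are treated consecutively. Meanwhile the black dial sweeps an interval of length $\mu\wh(T_v)$, and the white dial one of length $\mu\bl(T_v)$. The strict descendants of $v$ are exactly the vertices whose first points lie in these intervals. The final readings are tight, so~\eqref{eq:lln} gives
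\[
\max_v|\nu(T_v)-\mu(T_v)|\to0\quad\text{in probability.}
\]

A marked component is a union of trees $T_v$ rooted at children of $\partial$. The number of these trees exceeds the number of surplus edges by at most one, so it is tight, uniformly over components. Apply Lemma~\ref{lem:paths}(iii) with $h=\lceil\delta/\eps\rceil$. It partitions each marked component into a tight number of sets of diameter at most $\eps h$. Each set is some $T_v$ with a tight number of disjoint subtrees $T_u$ removed.

On the marked components, the Prokhorov distance is therefore at most $\delta+o_\Pb(1)$, uniformly. On the unmarked components both measures are small when $\omega$ is large, by Lemma~\ref{lem:mass}. This proves the first assertion. The second follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:ties}.
\end{proof}

\appendix

\section{Verification of the conditions for i.i.d.\ weights}\label{sec:iid}

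We prove Theorem~\ref{thm:iid}. Write $X_1,\dots,X_n$ for the black weights and $a=a_n$. The sequences $a_n$ and $\eps\bl$ vary regularly in $n$, with indices $1/(\alpha+1)$ and $-(\alpha-1)/(\alpha+1)$.

\head{Step 1: the parameters.} Karamata's theorem~\cite[Section VIII.9]{Fe71} gives, for $x>0$,
\[
n\Pb(X>xa)\to\Pi_\alpha(x,\infty),\qquad \frac n{a^2}\E[X^2;X>xa]\to\int_x^\infty y^2\,\Pi_\alpha(dy),\qquad\frac n{a^3}L(xa)\to x^{2-\alpha}.
\]
Hence the points $X_i/a$ converge to $(\xi_j)$. For the points in $(0,x]$, the sums of squares and of cubes have variances at most $x^{3-\alpha}+o(1)$ and $x^{5-\alpha}+o(1)$. The sum of cubes has mean $x^{2-\alpha}+o(1)$. Letting $x\downarrow0$, we obtain jointly
\[
a^{-2}\Big(\sum_iX_i^2-n\E X^2\Big)\Rightarrow\Sigma,\qquad a^{-3}\sum_iX_i^3\Rightarrow\sum_j\xi_j^3+\one_{\{\alpha=2\}} .
\]
The same holds independently on the white side. Now
\[
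\lambda^2=(1+\gamma_0\eps)\,\frac{\sum_iX_i^2}{n\E X^2}\,\frac{\sum_jX_j'^2}{m\E X'^2},
\]
and the normalised black weights are $(\sqrt\rho+o_\Pb(1))X_i/a$, uniformly in $i$. So $\hat\gamma$, $(w_{(j)})$ and $\sigma_3$ converge jointly in distribution to $\gamma$, $\bc$ and $\beta+\sum_jc_j^3$. The last quantity lies in $(0,\infty)$, since $\max(\rho,\rho')=1$.

\head{Step 2: $Q(\lfloor\delta/\eps\rfloor)$ is tight.} By symmetry, assume that $\rho=1$. We use only the black weights and the tightness of $\hat\gamma$. Put $b=(\alpha-1)/2$ and
\[
g(q)=\sum_{v\in V\bl}w_v^2\min(1,w_vq),\qquad Z_q=\sum_i(X_i/a)^3\one_{\{X_i\le a/(2q)\}} .
\]
With probability tending to one, each normalised black weight is within a factor two of $X_i/a$, and then $g(q)\ge qZ_q/8$.

Potter's bounds~\cite[Theorem 1.5.6]{BGT87} give $\E Z_q\ge q^{\alpha-2-b/2}$ for $q_0\le q\le\sqrt a$, if $q_0$ is large. Also $\operatorname{Var}Z_q\le q^{-3}\E Z_q$, so $\Pb(Z_q<\E Z_q/2)\le4/q$. Sum this over dyadic $q$ and use the monotonicity of $g$. With probability as close to one as we wish, for a large $q_0$,
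\[
g(q)\ge\min(q,\sqrt a)^b\qquad\text{for all }q\ge q_0 .
\]
Since $e^{-y}-1+y\ge y\min(1,y)/3$, the map $f=\phi\wh\circ\phi\bl$ satisfies $f(q)\le\lambda q(\lambda-\eps g(q)/3)$. Restricting to a bounded range of $\hat\gamma$ and increasing $q_0$, we get
\[
f(q)\le q\exp\big(-\tfrac14\eps\min(q,\sqrt a)^b\big),\qquad q\ge q_0 .
\]
By the Cauchy--Schwarz inequality, $q_2\bl\le\lambda\eps w(V\bl)\le n$ eventually. It takes at most $4\eps^{-1}a^{-b/2}\log n+1=o(1/\eps)$ iterations of $f$ to go from $n$ to below $\sqrt a$. It then takes at most $4\eps^{-1}2^{-jb}+1$ iterations to go from $2^{j+1}$ to below $2^j\ge q_0$. As $\log n=o(1/\eps)$, the level $2^J\ge q_0$ is reached within $(O(2^{-Jb})+o(1))/\eps$ iterations. Choose $J$ large in terms of $\delta$. Since $q_{k+1}\wh\le\lambda q_k\bl$, tightness follows.

\head{Step 3: conclusion.} Along any subsequence, extract a further one on which the variables of Step 1 and $\big(Q(\lfloor1/(k\eps)\rfloor)\big)_{k\ge1}$ converge jointly in distribution. By Skorokhod's representation, we may realise the weights so that~\eqref{H-scale}, \eqref{H-param} and~\eqref{H-ext} hold almost surely. Apply Theorem~\ref{thm:main} and Proposition~\ref{prop:measures} conditionally on the weights. The limit law does not depend on the subsequence.

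It remains to compute the law of $Y$. Suppose that $\alpha<2$, and let $\Pi$ be the intensity of the points $\sqrt\rho\,\xi_j$. The terms $-c_j^2t$ in~\eqref{eq:Y} cancel the sum in $\rho\Sigma t$. The black contribution to $Y_t$ is therefore
\[
\lim_{x\downarrow0}\Big(\sum_{c_j>x}c_j\one_{\{\mathcal E_j\le t\}}-t\int_x^\infty y^2\,\Pi(dy)\Big),
\]
where the sum runs over the black points. The pairs $(c_j,\mathcal E_j)$ form a Poisson measure, so this process has independent increments. Its log-Laplace transform is
\[
\int\big((1-e^{-yt})(e^{-qy}-1)+qty^2\big)\Pi(dy)=\int_0^t\big(\Psi\bl(q+r)-\Psi\bl(r)\big)dr,
\]
with
\[
\Psi\bl(q)=\int y(e^{-qy}-1+qy)\,\Pi(dy)=\rho^{\frac{\alpha+1}2}\frac{\Gamma(3-\alpha)}{\alpha(\alpha-1)}q^\alpha .
\]
For $\alpha=2$, the Brownian and parabolic terms give the same formula. Adding the independent white contribution and the drift $\gamma_0t$ completes the proof. \qed

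\end{document}
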